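\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,framed,xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\marg}[2]{f(#1\mid #2)}
\newcommand{\PG}{\textsc{PacedGreedy}}

\title{The Submodular Secretary Problem:\\ A Short Proof of the Ratios $1-1/e$ and $1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

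\begin{document}
\maketitle

\begin{abstract}
In the submodular secretary problem, an algorithm sees $n$ elements in random order and keeps at most $k$ of them, deciding on the spot, with the aim of maximizing a nonnegative submodular function. Abdi, Banihashem, Hajiaghayi, and Mittal recently proved that one algorithm with linearly many value queries has ratio $1-1/e-o(1)$ for monotone objectives and $1/e-o(1)$ for general ones. We give a short, self-contained proof of their theorem. We keep their eligibility attenuation, but test every element against one price whose scale is never updated. This removes the epochs, the separate rule for large elements, and the tail bound on the number of resets. What remains is one drift formula applied to two potentials, one for the budget and one for the value. The proof also lowers the monotone error from $O(\log k/\sqrt k)$ to $O(\sqrt{\log k/k})$, the general error from $O(\log^2k/k)$ to $O(\log k/k)$, and the number of queries from $4n+1$ to $3n+1$.
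\end{abstract}

\section{Introduction}

The classical secretary problem~\cite{Dynkin63,Lindley61} asks for the best of $n$ candidates who are interviewed in random order and cannot be recalled. The optimal probability of success tends to $1/e$. If $k$ candidates may be hired and their values add up, the cost of deciding online disappears as $k$ grows~\cite{Kleinberg05}.

The \emph{submodular secretary problem}~\cite{BHZ13,GRST10} replaces the sum by a submodular function $f:2^E\to\R_{\ge0}$. The algorithm is told $n=|E|$ and a budget $k\le n$, and is then shown the elements of $E$ in uniformly random order. It can evaluate $f$ on sets of elements it has seen. Before the next element is shown, it must decide for good whether the current one joins its output $A$, subject to $|A|\le k$. Performance is measured by the worst-case ratio of $\E[f(A)]$ to $\OPT=\max_{|X|\le k}f(X)$.

The natural targets come from offline greedy algorithms, which give $1-1/e$ for monotone $f$~\cite{NWF78} and $1/e$ for general $f$~\cite{FNS11u,BFNS14}. Until recently the best online ratios were $1/e-o(1)$~\cite{KT17} and about $0.107$~\cite{Fujii19}, respectively. Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM26} reached both targets as $k\to\infty$, and showed that $1-1/e$ is optimal in the limit. Their algorithm maintains an estimate of the largest singleton value and restarts its price whenever the estimate changes. These restarts enter most steps of their analysis.

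Is it necessary to keep track of the largest singleton value? We show that it is not. Any one of the $k$ largest singleton values can serve as the scale for the entire run, however far below the maximum it lies.

\subsection{Main result}

For $\mu\in[0,1]$, call $f$ \emph{$\mu$-monotone} if $f(Y)\ge\mu f(X)$ for all $X\subseteq Y$. The condition is empty for $\mu=0$ and is ordinary monotonicity for $\mu=1$.

\begin{theorem}[Algorithm]\label{thm:main}
Let $n\ge k\ge2$ and $\delta=(\ln k)/k$. There is a randomized online algorithm, given only $n$ and $k$, that never accepts more than $k$ elements, never makes more than $3n+1$ value queries, and queries only sets of arrived elements. For every nonnegative submodular $f$, its output $A$ has the following guarantees.
\begin{enumerate}[label=(\alph*),nosep]
\item With no further assumption, $\E[f(A)]\ge(1/e-6\delta)\,\OPT$.
\item For monotone $f$, $\E[f(A)]\ge\bigl(1-1/e-2\sqrt\delta-6\delta\bigr)\OPT$.
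\item For $\mu$-monotone $f$, $\E[f(A)]\ge\bigl(1/e+\mu(1-2/e)-2\mu\sqrt\delta-6\delta\bigr)\OPT$.
\end{enumerate}
\end{theorem}

This implies all three parts of the main theorem of Abdi et al.~\cite[Theorem~1.1]{ABHM26}, whose hidden constants absorb the case $k=1$. Table~\ref{tab:results} compares the two. We do not revisit their other results, namely the hardness theorems, the improvement on $1/e$, and the guarantees for small budgets.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \cite[Theorem~1.1]{ABHM26} & This paper\\
\midrule
Error, general $f$ & $O(\log^2k/k)$ & $O(\log k/k)$\\
Error, $\mu$-monotone $f$ & $O(\log k/\sqrt k)$ & $O(\sqrt{\log k/k})$\\
Value queries & $4n+1$ & $3n+1$\\
Changing state & accepted set, scale, epoch start, epoch count & accepted set\\
Budget argument & counts per epoch, tail bound on resets & one potential\\
\bottomrule
\end{tabular}
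\caption{The two theorems and their proofs.}
\label{tab:results}
\end{table}

\subsection{Technical overview}

Think of the elements as arriving at independent uniform times in $[0,1]$. An element is \emph{eligible} while its marginal value exceeds the current price $\theta$ and the budget is not exhausted. The proof has three steps.

\paragraph{Step 1: eligible elements enter at rate one.}
Following~\cite{ABHM26}, we accept an eligible arrival with probability $e^{-\tau}$ if it has been eligible for a total time $\tau$. In our algorithm a rejection has no effect on the future. As a result, expectations evolve exactly as if every eligible element, arrived or not, joined the accepted set at rate one. Once this is recorded as a drift formula, arrival times play no further role.

\paragraph{Step 2: a crude scale protects the budget.}
The price is $\theta=My$. The multiplier $y$ starts at $k^{-2}$, grows by a factor $1+\eps$ with each acceptance, and decays at rate $\eps k+1$. The scale $M$ is the largest singleton value in a short initial sample.

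A price of order $M$ cannot deter elements worth much more than $M$, and this is the difficulty that the resets of~\cite{ABHM26} address. The small error in part~(a) allows us to sample only about a $\delta$ fraction of the input. That may leave about $k/\ln k$ elements above $M$, too many to reserve room for.

Our observation is that no room is needed. When $y>1$, only elements above $M$ are eligible. If there are at most $k$ of them, they enter at total rate at most $k$, which the decay of $y$ already offsets. When $y\le1$, an acceptance raises $y$ by at most $\eps$. In both cases $y-\eps|A|$ drifts downward, so $\E y=O(k)$. A full budget would force $y\ge2k^2$, and is therefore unlikely.

\paragraph{Step 3: greedy for a penalized objective.}
An acceptance raises $\theta/\eps$ by exactly $\theta$. The price test thus asks whether the element increases $\Phi=f(A)-\theta/\eps$. While the budget lasts, $\Phi$ has drift at least $f(A\cup O)-\Phi$ for any feasible set $O$ outside the sample. This is the usual differential inequality of greedy algorithms, and integrating it gives all three ratios.

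\subsection{Further related work}

We take from~\cite{ABHM26} the attenuation rule, the deletion argument that justifies it, its implementation by Poisson probes, the exponential form of the price, and the use of the flatness of $te^{-t}$ at $t=1$. Appendices~A.3 and~B.2 of that paper also contain policies with a frozen scale, and they charge for a full budget as we do in Lemma~\ref{lem:value}. Those policies use Poisson-tail prices, control the budget through bursts of large elements, and are mixed with a single-choice rule; their ratios are numerical constants certified by computer. What is new here is the potential argument of Step~2, and the reduction of the whole analysis to one drift formula.

Subsampling an arrival according to how it would have fared earlier appears already in the streaming algorithm of Liu, Rubinstein, Vondr\'ak, and Zhao~\cite{LRVZ21}, which builds on the shortlist algorithm of Agrawal, Shadravan, and Stein~\cite{ASS19}. Step~3 is a continuous-time form of the analysis of Random Greedy~\cite{BFNS14}, for which Mualem and Feldman~\cite{MF22} proved the offline ratio $1/e+\mu(1-2/e)$. Exponential prices for online admission go back at least to~\cite{AAP93}. Our drift formula has the form of Dynkin's formula for Markov jump processes, and combining an objective with a potential is the drift-plus-penalty method of queueing control~\cite{Neely10}. The proof below relies on none of these results.

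\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and proves a standard sampling lemma. Section~\ref{sec:algorithm} states the algorithm and its guarantee, and Section~\ref{sec:analysis} contains the analysis.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Model and notation.}
Write $X+i$ for $X\cup\{i\}$ and $\marg iX=f(X+i)-f(X)$. Submodularity means that $\marg iX\ge\marg iY$ for $X\subseteq Y$ and $i\notin Y$. We allow $f(\emptyset)>0$. For a nonnegative submodular $f$, all sets $X,O$, and all $i\notin X$,
\begin{equation}\label{eq:submod}
 \marg iX\le f(\{i\}),\qquad
 f(X\cup O)\le f(X)+f(O),\qquad
 f(X\cup O)\le f(X)+\sum_{j\in O\setminus X}\marg jX .
\end{equation}
As in~\cite{ABHM26}, arithmetic on real numbers is exact.

\paragraph{Timestamps.}
Suppose that a known number of elements are about to arrive in uniformly random order. Draw that many independent uniform points in $[0,1]$ and hand them to the arrivals in increasing order. The times $t_i$ received by the individual elements are then independent and uniform (see~\cite{FNS11s}). We ignore the null event that two of them coincide.

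\medskip
The next lemma is due to Buchbinder, Feldman, Naor, and Schwartz~\cite{BFNS14}, following~\cite{FMV11}. We recall the standard proof.

\begin{lemma}[Random sets]\label{lem:random}
If $g:2^E\to\R_{\ge0}$ is submodular and the random set $Z$ contains each element with probability at most $q$, then $\E[g(Z)]\ge(1-q)\,g(\emptyset)$.
\end{lemma}

\begin{proof}
Name the elements $1,\dots,n$ so that $q_j=\Pr[j\in Z]$ is nonincreasing. Put $q_0=1$, $q_{n+1}=0$, and $[j]=\{1,\dots,j\}$. Submodularity gives $g(Z)\ge g(\emptyset)+\sum_{j\in Z}\bigl(g([j])-g([j-1])\bigr)$. The right side has mean $\sum_{j=0}^n(q_j-q_{j+1})\,g([j])$, which is at least its first term $(1-q_1)g(\emptyset)$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

Recall that $\delta=(\ln k)/k$, and set
\[
 \eps=3\sqrt\delta,\qquad T=1-\eps,\qquad y(t,X)=k^{-2}\,(1+\eps)^{|X|}\,e^{-(\eps k+1)t}.
\]
If $\eps\ge1$, then $6\delta\ge2/3>1-1/e$, and rejecting everything satisfies Theorem~\ref{thm:main}. From now on we assume $\eps<1$, which for $k\ge2$ means $k\ge31$.

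\begin{framed}
\noindent\PG. Let $A_t$ denote the set accepted strictly before time $t$.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item \emph{Sample.} Reject the set $S$ of the first $\lceil\delta n\rceil$ arrivals, and fix $M=\max_{i\in S}f(\{i\})$. Give each element $i$ of $R=E\setminus S$ a timestamp $t_i$ and an independent rate-one Poisson process $P_i$ on $[0,1]$, whose points are its \emph{probes}.
\item \emph{Price.} Let $\theta(t,X)=M\,y(t,X)$. For $X\subseteq R$ with $|X|<k$ let
\[
 C(t,X)=\{i\in R\setminus X:\ \marg iX>\theta(t,X)\},
\]
and for $|X|\ge k$ let $C(t,X)=\emptyset$. Call $i$ \emph{eligible at time $t$} if $i\in C(t,A_t)$.
\item \emph{Decision.} Accept the arrival $i$ exactly when $t_i<T$, it is eligible at $t_i$, and it is eligible at none of its probes before $t_i$. The output is $A=A_T$.
\end{enumerate}
\end{framed}

The tests for $i$ are all carried out when $i$ arrives, using the stored sets $A_u$ with $u\le t_i$. The definition of $C$ ensures that $|A|\le k$.

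\begin{theorem}[Finite guarantee]\label{thm:finite}
For every nonnegative, submodular, $\mu$-monotone $f$, the output of \PG{} satisfies
\[
 \E[f(A)]\ge\Bigl(\Lambda-\delta-\frac4k\Bigr)\OPT,\qquad\text{where}\quad\Lambda=\mu\bigl(1-e^{-T}\bigr)+(1-\mu)\,Te^{-T}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:finite} and Proposition~\ref{prop:queries}]
Proposition~\ref{prop:queries} enforces the query bound and leaves a ratio of at least $\Lambda-\delta-5/k$. Concavity gives $1-e^{-T}\ge(1-\eps)(1-1/e)\ge1-1/e-2\sqrt\delta$. Also $Te^{-T}=(1-\eps)e^{\eps}/e\ge(1-\eps^2)/e\ge1/e-3.5\,\delta$. Since $k\ge31$, we have $5/k\le1.5\,\delta$. Combining these bounds proves~(c). Parts~(a) and~(b) are the cases $\mu=0$ and $\mu=1$.
\end{proof}

\section{Analysis}\label{sec:analysis}

Section~\ref{sec:drift} proves the drift formula, and Sections~\ref{sec:budget} and~\ref{sec:value} apply it to the budget and to the value. In these three subsections the sample $S$ is fixed, and with it $R$ and $M$; we write $\E_S$ and $\Pr_S$ for the conditional expectation and probability. Section~\ref{sec:finish} averages over $S$, and Section~\ref{sec:queries} counts queries.

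\subsection{The drift formula}\label{sec:drift}

Let $\varphi(t,X)$ be a real function of $t\in[0,T]$ and $X\subseteq R$, continuously differentiable in $t$. Its \emph{drift} is
\[
 \D\varphi(t,X)=\partial_t\varphi(t,X)+\sum_{i\in C(t,X)}\bigl(\varphi(t,X+i)-\varphi(t,X)\bigr).
\]

\begin{lemma}[Drift formula]\label{lem:drift}
For every such $\varphi$ and every $t\in[0,T]$,
\[
 \E_S[\varphi(t,A_t)]=\varphi(0,\emptyset)+\int_0^t\E_S[\D\varphi(u,A_u)]\,du .
\]
Moreover, $\Pr_S[i\in A_t]\le1-e^{-t}$ for every $i\in R$.
\end{lemma}

\begin{proof}
Let $J_i(u,X)=\ind[i\in C(u,X)]\,\bigl(\varphi(u,X+i)-\varphi(u,X)\bigr)$. On every execution,
\[
 \varphi(t,A_t)=\varphi(0,\emptyset)+\int_0^t\partial_t\varphi(u,A_u)\,du+\sum_{i\in A_t}J_i(t_i,A_{t_i}),
\]
so the formula follows if each $i\in R$ satisfies
\begin{equation}\label{eq:rate}
 \E_S\bigl[\ind[i\in A_t]\,J_i(t_i,A_{t_i})\bigr]=\int_0^t\E_S[J_i(u,A_u)]\,du .
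\end{equation}
Condition further on the timestamps and probes of all elements other than $i$. This determines the set $B_u$ that would be accepted before time $u$ if $i$ were absent. It also determines the step function $I(u)=\ind[i\in C(u,B_u)]$ and its integral $\tau(u)=\int_0^uI(v)\,dv$. Since rejections do not affect later decisions, $A_u=B_u$ whenever $i\notin A_u$, and in particular for all $u\le t_i$.

Hence, if $t_i=u<T$, then $i$ is accepted exactly when $I(u)=1$ and $P_i$ misses the set $\{v<u:I(v)=1\}$. This has probability $I(u)e^{-\tau(u)}$. As $t_i$ is uniform, the left side of~\eqref{eq:rate} becomes $\int_0^te^{-\tau(u)}J_i(u,B_u)\,du$. For the same reason, the event $i\notin A_u$ has probability
\[
 1-\int_0^uI(v)e^{-\tau(v)}\,dv=e^{-\tau(u)}\ge e^{-u}.
\]
Now $J_i(u,A_u)$ equals $J_i(u,B_u)$ on this event and $0$ off it. So the right side of~\eqref{eq:rate} also becomes $\int_0^te^{-\tau(u)}J_i(u,B_u)\,du$. Averaging over the conditioning proves both claims.
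\end{proof}

\subsection{The budget}\label{sec:budget}

Call the sample \emph{good} if at most $k$ elements $i$ have $f(\{i\})>M$.

\begin{lemma}[Budget]\label{lem:budget}
If $S$ is good, then $\Pr_S[\,|A_T|=k\,]\le1/k$.
\end{lemma}

\begin{proof}
Let $\varphi(t,X)=y(t,X)-\eps|X|$. Suppressing the arguments $(t,X)$,
\[
 \D\varphi=\eps(y-1)\,|C|-(\eps k+1)\,y .
\]
This is negative if $y\le1$. If $y>1$, then every $i\in C$ has $f(\{i\})\ge\marg iX>\theta\ge M$, so $|C|\le k$ and the drift is again negative. Lemma~\ref{lem:drift} therefore gives
\[
 \E_S[y(T,A_T)]\le k^{-2}+\eps\,\E_S|A_T|\le2k .
\]
On the other hand, if $|A_T|=k$, then $\ln(1+\eps)\ge\eps-\eps^2/2$ gives
\[
 y(T,A_T)\ge k^{-2}\exp\Bigl(\eps k-\frac{\eps^2k}2-\eps k(1-\eps)-1\Bigr)
 =k^{-2}\exp\Bigl(\frac{\eps^2k}2-1\Bigr)=\frac{k^{5/2}}e\ge2k^2,
\]
where we used $\eps^2k=9\ln k$ and $k\ge31$. Markov's inequality finishes the proof.
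\end{proof}

\subsection{The value inequality}\label{sec:value}

\begin{lemma}[Value]\label{lem:value}
Let $f$ be $\mu$-monotone and let $S$ be good. For every $O\subseteq R$ with $|O|\le k$,
\[
 \E_S[f(A_T)]\ge\Lambda\,f(O)-\frac2k\,\OPT .
\]
\end{lemma}

\begin{proof}
Let $\Phi(t,X)=f(X)-\theta(t,X)/\eps$. Adding an element $i\notin X$ changes $\Phi$ by $\marg iX-\theta$, and $\partial_t\Phi=k\theta+\theta/\eps$. Hence, for $|X|\le k$,
\begin{equation}\label{eq:greedy}
 \Phi+\D\Phi=f(X)+k\theta+\sum_{i\in C}\bigl(\marg iX-\theta\bigr)\ \ge\ f(X\cup O)-f(O)\,\ind[\,|X|=k\,].
\end{equation}
To see the inequality, suppose first that $|X|<k$. Then $C$ consists of all $i\in R\setminus X$ with $\marg iX-\theta>0$. Summing over $O\setminus X$ instead cannot increase the sum, and the third bound in~\eqref{eq:submod} applies. If $|X|=k$, the sum is empty and the second bound in~\eqref{eq:submod} applies.

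The function $g(X)=f(X\cup O)-\mu f(O)$ is submodular and nonnegative. By Lemma~\ref{lem:drift}, we may use Lemma~\ref{lem:random} with $Z=A_t$ and $q=1-e^{-t}$, which gives
\[
 \E_S[f(A_t\cup O)]\ge\bigl(\mu+(1-\mu)e^{-t}\bigr)f(O).
\]
Also $\Pr_S[\,|A_t|=k\,]\le1/k$ for $t\le T$, by Lemma~\ref{lem:budget}. Now apply Lemma~\ref{lem:drift} to $e^{t-T}\Phi$, whose drift is $e^{t-T}(\Phi+\D\Phi)$. By~\eqref{eq:greedy} and these two estimates,
\[
 \E_S[f(A_T)]\ge\E_S[\Phi(T,A_T)]\ge e^{-T}\Phi(0,\emptyset)+f(O)\int_0^Te^{t-T}\Bigl(\mu+(1-\mu)e^{-t}-\frac1k\Bigr)dt .
\]
The integral is at least $\Lambda-1/k$, and $f(O)\le\OPT$. Finally, $\Phi(0,\emptyset)\ge-M/(\eps k^2)\ge-\OPT/k$, because $M\le\OPT$ and $\eps k\ge1$.
\end{proof}

\subsection{Completing the proof of \texorpdfstring{Theorem~\ref{thm:finite}}{Theorem 3.1}}\label{sec:finish}

Fix a set $K$ of $k$ elements with the largest singleton values, breaking ties arbitrarily. If $S$ meets $K$, then every $i$ with $f(\{i\})>M$ lies in $K$, and $S$ is good. So $S$ fails to be good with probability at most $(1-k/n)^{\lceil\delta n\rceil}\le e^{-\delta k}=1/k$.

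Let $O^*$ attain $\OPT$. For every sample,
\[
 \E_S[f(A)]\ge\Lambda\,f(O^*\setminus S)-\frac2k\,\OPT-\ind[S\text{ is not good}]\,\OPT .
\]
For a good sample this is Lemma~\ref{lem:value}. Otherwise the right side is at most zero, as $\Lambda\le1$. Each element lies in $S$ with probability $\lceil\delta n\rceil/n\le\delta+1/k$, so Lemma~\ref{lem:random} with the submodular function $g(X)=f(O^*\setminus X)$ gives $\E[f(O^*\setminus S)]\ge(1-\delta-1/k)\OPT$. Averaging over $S$ yields $\E[f(A)]\ge(\Lambda-\delta-4/k)\OPT$.\hfill\qedsymbol

\subsection{Linear query complexity}\label{sec:queries}

\begin{proposition}\label{prop:queries}
Modify \PG{} so that it halts, keeping its current set, as soon as the arrived elements have more than $2n$ probes in total. Then it makes at most $3n+1$ value queries, all on sets of arrived elements, and its expected value drops by at most $\OPT/k$.
\end{proposition}

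\begin{proof}
Testing the arrival $i$ at a time $u\le t_i$ takes the single query $f(A_u+i)$. Indeed, $f(A_u)$ is either $f(\emptyset)$ or was obtained when the last member of $A_u$ arrived. We thus spend one query on $\emptyset$, at most one on each of the $n$ arrivals (sampled or not), and at most $2n$ on probes.

The total number of probes is Poisson with mean $|R|\le n$. By Chebyshev's inequality it exceeds $2n$ with probability at most $1/n\le1/k$. Outside this event the output is unchanged, and on it the loss is at most $\OPT$.
\end{proof}

\begin{remark}
For $k\ge10^6$, Theorem~\ref{thm:main} gives ratios above $0.624$ for monotone objectives and $0.3677$ for general ones. The computer-certified values in~\cite{ABHM26} at $k=10^6$ are $0.6092$ and $0.3676$. For small budgets, the specialized policies of that paper have much better guarantees than ours.
\end{remark}

\section*{AI methodology}

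The proof and the text were produced by Claude, an AI model. The argument uses no computer calculation and has not been formally verified.

\end{document}
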